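\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\RR}{\mathbb{R}}\newcommand{\CC}{\mathbb{C}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}\newcommand{\N}{\mathcal{N}}\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}\newcommand{\Oo}{\mathcal{O}}\newcommand{\E}{\mathcal{E}}
\newcommand{\kk}{\mathfrak{k}}\newcommand{\ann}{\mathfrak{a}}\newcommand{\mm}{\mathfrak{m}}
\newcommand{\gr}{\operatorname{gr}}\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}\newcommand{\id}{\mathrm{id}}
\newcommand{\del}{\partial}\newcommand{\MM}{\mathsf{M}}\newcommand{\sa}{\mathsf{a}}

\title{Complete compatibility operators of least rank and order,\\
with applications to the Killing equation}
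\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complete set of local gauge invariants of linearized gravity is a differential
operator that annihilates the Killing operator and through which all other such
operators factor. The standard complete sets in four dimensions have between 13
and 20 components. We show that in dimension $n\ge3$ it is enough to keep
$n(n-1)/2+1$ generic linear combinations, with function coefficients, of a
canonical complete set. No smaller number suffices if the background has a Killing
vector. The combinations involve no derivatives, so the differential order does not
increase. In four dimensions we obtain seven invariants, of order two on Minkowski
space and of order three on FLRW, Schwarzschild and Kerr, and both the number and
the order are optimal. Completeness holds on any relatively compact domain of an
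analytic metric, and near any given point of a smooth regular metric if $n\le6$.
For solutions of the linearized Einstein equations, a single scalar invariant is
complete. These results follow from general theorems on linear PDEs.
\end{abstract}

\section{Introduction}

On a background $(M,g)$ of dimension $n$, the gauge transformations of linearized
gravity add to a perturbation $h_{ab}$ a term $K_{ab}[v]=\nabla_av_b+\nabla_bv_a$.
A \emph{local gauge invariant} is a differential operator $L$ with $LK=0$. A set of
invariants is \emph{complete} if all others are linear combinations of its
derivatives. Its members are then the components of a complete compatibility
operator for $K$.

In constant curvature, the linearized Riemann tensor is complete~\cite{calabi}.
Locally symmetric spaces are treated in~\cite{gg,celm}. Khavkine~\cite{kh}
constructed a compatibility complex for every operator of regular finite type. For
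$n=4$ he obtained 13 invariants on FLRW spacetimes and 18 on Schwarzschild, and he
left open whether such numbers are minimal. In higher dimensions they grow like
$n^4/12$. On Kerr, Aksteiner and B\"ackdahl~\cite{ab} found 18 invariants of order
at most three, which were proved complete in~\cite{aabkw}. That set is called
minimal in~\cite{ab} in the sense that no member can be dropped.
Pommaret~\cite{pom} counts generators order by order on the black hole backgrounds,
and~\cite{ks} applies the method of~\cite{kh} to the conformal-to-Einstein operator.

We determine the least size of a complete set, and show that it can be reached
without raising the order. On a regular background with a Killing vector the answer is
\[
  \tfrac12 n(n-1)+1 ,
\]
provided that the metric is analytic or that $n\le6$ (Theorem~\ref{thm:killing}).
Almost every choice of that many linear combinations of a canonical set works. For
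an arbitrary smooth regular metric, the same number of combinations of \emph{any}
complete set characterizes pure gauge perturbations everywhere, and is complete on
a dense open set. On Einstein backgrounds, one combination is complete on shell
(Theorem~\ref{thm:onshell}). By contrast, the Regge--Wheeler, Zerilli and
Teukolsky scalars are not complete on shell~\cite{kh,ab}.

The closest earlier results are algebraic. By Stafford's theorem~\cite{stafford},
made constructive in~\cite{qr}, a finitely generated torsion-free module of rank
$s$ over a Weyl algebra has $s+1$ generators. Albert, Moser and Philipp~\cite{amp}
recently proved his conjecture on the cyclicity of torsion modules. These theorems
predict our numbers when the coefficients are rational. Their generators, however,
are \emph{differential} combinations of the given ones, and they do not cover
smooth coefficients. Our Theorem~\ref{thm:main} uses combinations of order zero.
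The idea of counting jets to invert a generic operator is
Gromov's~\cite[\S2.3.8]{gromov}, and is related to generic observability of
ODEs~\cite{aeyels}. In Gromov's theorem all coefficients are generic. Here the
equation is fixed, and only the combinations may vary.

Section~\ref{sec:compat} contains the general theory. Section~\ref{sec:killing}
applies it to the Killing operator and treats four families of spacetimes.
Section~\ref{sec:disc} states what remains open.

Manifolds are connected and second countable. Operators are linear, with smooth
coefficients unless stated otherwise. We write $\Oo$ and $\D$ for germs of
functions and of scalar differential operators, and $\mm\subset\Oo$ for the maximal
ideal. The principal symbol $\sigma_L(x,\xi)$ is formed by $\del\mapsto\xi$.
Factorizations of operators are proved locally. They patch together by a partition
of unity.

\section{Compatibility operators}\label{sec:compat}

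Fix operators $K\colon\Gamma(F_0)\to\Gamma(F_1)$ and
$Q\colon\Gamma(F_1)\to\Gamma(F_2)$, with $QK=0$ and $Q$ of order $q\ge1$. Put
$s=\rk F_1-\rk F_0\ge1$. We always assume that at each point $\sigma_K(x,\xi)$ is
injective for some real $\xi$.

\begin{dfn}
An operator $L$ with $LK=0$ is a \emph{compatibility operator}. We call $Q$
\emph{complete} at $x$ if every germ at $x$ of a compatibility operator has the
form $L'Q$. We call $Q$ \emph{strict} if, for all $j\ge0$, the scalar compatibility
operators of order $\le q+j$ are the sections of a subbundle of $(J^{q+j}F_1)^*$,
and each has the form $L'Q$ with $L'$ of order $\le j$.
\end{dfn}

\begin{dfn}
For complex $\xi\ne0$ let $G(x,\xi)=\im\sigma_Q(x,\xi)$. We consider two conditions,
each imposed at every $x$.
\begin{itemize}
\item[(S)] For all complex $\xi\neq0$, $\sigma_K$ is injective and
$\ker\sigma_Q=\im\sigma_K$. Then $G$ is a bundle of rank $s$.
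\item[(P)] $G(x,\cdot)$ is not constant on any line of $\PP^{n-1}$, and for each
complex vector $w\ne0$ the variety $\{[\xi]:w\in G(x,\xi)\}$ has dimension $\le1$.
\end{itemize}
\end{dfn}

\begin{dfn}
A finite dimensional space $\F$ of sections of a vector bundle is \emph{$k$-ample}
if its elements realize every $k$-jet at every point.
\end{dfn}

In a chart one can take all sections with polynomial components of degree $\le k$.
Globally, one multiplies finitely many generating sections by polynomials in the
functions of an embedding into Euclidean space. By Grauert's embedding theorem this
also works in the analytic category. For $\F\subset\Gamma(F_2^*)$, an element
$A=(a_0,\dots,a_s)\in\F^{s+1}$ is a bundle map $F_2\to\RR^{s+1}$. ``Almost every''
refers to Lebesgue measure. Our aim is to recover $Q$ from $AQ$.

\begin{lem}\label{lem:avoid}
Let $\mathcal A$ be a finite dimensional real vector space. Let $\Phi_\tau$ be
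linear maps on $\mathcal A$, depending smoothly on a point $\tau$ of a manifold $T$,
with $\rk\Phi_\tau>\dim T$. Then almost every $A$ satisfies $\Phi_\tau A\ne0$ for
all $\tau$. The same holds for a holomorphic family on $\mathcal A\otimes\CC$, with
complex rank and dimension.
\end{lem}

\begin{proof}
Locally on $T$ choose $\dim T+1$ independent components of $\Phi_\tau$. The pairs
$(\tau,A)$ at which they vanish form a manifold of dimension $\dim\mathcal A-1$. In
the real case its projection to $\mathcal A$ is a null set. In the complex case the
projection is a countable union of complex submanifolds of positive codimension.
Each lies locally in the zero set of a nonzero holomorphic function, so it meets
the real space $\mathcal A$ in a null set.
\end{proof}

In what follows, ``$k$ large'' means larger than a bound depending only on $n$, $q$,
the ranks of the bundles and any other integer named in the statement. Unless
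stated otherwise, $\F\subset\Gamma(F_2^*)$ is $k$-ample.

\begin{lem}\label{lem:jets}
Fix $\ell\ge0$ and let $k$ be large. For almost every $A$, for all $x$ and all germs
$h$ at $x$, the condition $j^k_x(AQh)=0$ implies $j^\ell_x(Qh)=0$.
\end{lem}

\begin{proof}
Locally choose coordinates and frames in which the first $\rk F_0$ rows of
$\sigma_K(x,dx^1)$ form an invertible matrix. The corresponding components of
$Kv=h$ can be solved formally, by recursion in powers of $x^1$. Subtracting $Kv$
does not change $Qh$, so we may assume that $h$ has only its last $s$ components.

Let $T$ consist of the pairs $(x,j^{k+q}_xh)$ of this form with $j_x^\ell(Qh)\neq0$,
and put $\Phi_\tau A=j^k_x(AQh)$. Some component of $Qh$ vanishes to order at most
$\ell$. Multiplication by it maps polynomials of degree $\le k-\ell$ injectively to
$k$-jets. Thus, for large $k$,
\[
 \rk\Phi_\tau\ge(s+1)\binom{n+k-\ell}{n}>n+s\binom{n+k+q}{n}\ge\dim T ,
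\]
and Lemma~\ref{lem:avoid} applies.
\end{proof}

Let $\N_A=\D Q/\D(AQ)$, where $\D Q$ is the left module generated by the components
of $Q$. Then $Q$ factors through $AQ$ exactly where $\N_A$ vanishes. We filter
$\N_A$ by the order of operators on $F_1$.

\begin{lem}\label{lem:minors}
Every $s\times s$ minor $\mu$ of the matrix $A\sigma_Q$ annihilates $\gr\N_A$.
\end{lem}

\begin{proof}
Let $\mu$ use the rows $\phi_1,\dots,\phi_s$ and the set of columns $J$. Let
$L\in\D Q$. The rows $\phi_i$ and $\sigma_L$ annihilate $\im\sigma_K$, which has
codimension $s$ for generic $\xi$. So all $(s+1)\times(s+1)$ minors formed from
these rows vanish. Expanding the minor with columns $J\cup\{c\}$ along column $c$
gives $\mu\sigma_L=\sum d_i\phi_i$, with homogeneous polynomials $d_i$ independent
of $c$. Hence an operator with symbol $\mu$, applied to $L$, agrees to leading order
with an element of $\D(AQ)$.
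\end{proof}

The next lemma is our tool for smooth coefficients, where $\D$ is not Noetherian.

\begin{lem}\label{lem:finite}
Let $\N$ be a finitely generated module over $\D$ at $x$, and let $\N_j$ be obtained
by applying operators of order $\le j$ to its generators. Let
$\ann\subset\Oo[\xi]$ be the annihilator of $\gr\N$.
\begin{itemize}
\item[(i)] $\ann$ is closed under Poisson brackets.
\item[(ii)] Suppose the homogeneous elements of $\ann$ of degree $\le\delta$ have no
common complex zero $\xi\neq0$ over $x$. If every linear functional on $\N/\mm\N$
vanishes on $\N_{n\delta}$, then $\N=0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Operators whose symbols lie in $\ann$ and have degrees $d,d'$ raise the
filtration by at most $d-1$ and $d'-1$. Their commutator raises it by at most
$d+d'-2$. Its symbol of degree $d+d'-1$, the Poisson bracket, therefore lies in
$\ann$.

(ii) Over $x$, the ideal contains a regular sequence of $n$ forms of degree
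$\delta$, and hence all forms of degree $n\delta$. Surjectivity of a bundle map is
an open condition, so $\xi^\alpha\in\ann$ for $|\alpha|=n\delta$. Thus
$\N=\N_{n\delta}$ is finitely generated over $\Oo$. The hypothesis gives
$\N=\mm\N$, and Nakayama's lemma gives $\N=0$.
\end{proof}

For analytic coefficients we use the following lemma instead.

\begin{lem}\label{lem:conormal}
Suppose that $K,Q,\F$ extend holomorphically to a complex chart $X$, where (S), (P)
and $k$-ampleness hold with $k$ large. For almost every real $A$, there is no
locally closed complex submanifold $Y\subset X$ of positive codimension such that
$\ker A(y)\cap G(y,\xi)\ne0$ for all $y\in Y$ and all conormal $\xi\ne0$.
\end{lem}

\begin{proof}
Suppose $Y$ exists, with codimension $c$ and dimension $d=n-c$. After permuting
coordinates, it is locally a graph $x''=\gamma(x')$. Its conormals are
$\xi_\eta=\eta\cdot(dx''-d\gamma)$, $\eta\in\CC^c$. For rational $\eta\ne0$ put
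$Z_\eta=\ker A\cap G(\cdot,\xi_\eta)$ along $Y$. Call $y$ \emph{general} if each
$Z_\eta$ has constant dimension near $y$. General points are dense, by Baire's
theorem.

Let $U$ be the sum of the spaces $Z_\eta(y)$, and $e=\dim U\ge1$. Rational points are
Zariski dense, so $U$ meets $G(y,\xi_\eta)$ nontrivially for every $\eta\neq0$. The
variety
\[
 \{([\eta],[w])\in\PP^{c-1}\times\PP U: w\in G(y,\xi_\eta)\}
\]
thus maps onto $\PP^{c-1}$. By (P), its fibres over $\PP U$ have dimension $\le1$.
Hence $e\ge c-1$. It follows that either $2e>c$ or $(c,e)=(2,1)$. Write
$b_k=\binom{d+k}{d}$, so that $b_{k+1}/b_k\to1$.

\emph{Case 1: $2e>c$ at some general point.} Replace $e$ by $\min(e,c)$. Choose
rational $\eta_1,\dots,\eta_e$ and linearly independent local holomorphic sections
$w_i$ of $Z_{\eta_i}$. Express $w_i$ in one of a fixed countable set of local frames
of $G$, and scale it so that one component equals $1$. Let $T$ parametrize the point
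$x'$, the $(k+1)$-jet of $\gamma$, and the $k$-jets of the other $e(s-1)$
components, subject to independence of the $w_i$. Let $\Phi_\tau A$ be the list of
$k$-jets in $x'$ of the $Aw_i$. By ampleness $\Phi_\tau$ is onto. So
\[
 \rk\Phi_\tau=e(s+1)b_k,\qquad \dim T= d+c\,b_{k+1}+e(s-1)b_k .
\]
Since $2e>c$, the rank exceeds $\dim T$ for large $k$. This includes $d=0$, where
$b_k=1$. The given $A$ satisfies $\Phi_\tau A=0$ for some $\tau$, so it lies in the
null set of Lemma~\ref{lem:avoid}.

\emph{Case 2: $(c,e)=(2,1)$ at all general points.} By (P), at a general point there
are rational $\eta_1,\eta_2$ with $G(y,\xi_{\eta_1})\ne G(y,\xi_{\eta_2})$. A local
section $w$ spanning $Z_{\eta_1}$ lies in $G(\cdot,\xi_{\eta_2})$ at general points,
and hence identically. From a fixed countable set of local linear equations for
$G$, choose an equation of $G(\cdot,\xi_{\eta_2})$ that does not vanish on
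$G(y,\xi_{\eta_1})$. It confines $w$ to a subbundle of rank $s-1$, which depends
holomorphically on $x$ and $d\gamma$. The construction of Case~1 now gives
$\rk\Phi_\tau=(s+1)b_k$ and $\dim T=d+2b_{k+1}+(s-2)b_k$, and we conclude in the
same way.

Only countably many families $\Phi$ occur, so the exceptional set is null.
\end{proof}

\begin{thm}\label{thm:main}
Let $\F\subset\Gamma(F_2^*)$ be $k$-ample with $k$ large, and let $A$ range over
$\F^{s+1}$.
\begin{itemize}
\item[(a)] For almost every $A$, the operators $AQ$ and $Q$ have the same local
solutions, and $Q$ factors through $AQ$ on a dense open subset of $M$.
\item[(b)] Let $M,K,Q,\F$ be analytic, and assume (S) and (P). For almost every $A$,
$Q$ factors through $AQ$ near every point of $M$.
\item[(c)] Let $n\le6$, let $Q$ be strict, and assume (S). Given $x_0\in M$, for
almost every $A$, $Q$ factors through $AQ$ near $x_0$.
\end{itemize}
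\end{thm}

\begin{proof}
(a) Apply Lemma~\ref{lem:jets} with $\ell=0$. The first claim is immediate. The
bundle map $J^{k+q}F_1\to J^k\RR^{s+1}$ induced by $AQ$ has its kernel inside that
of $Q$. Where its rank is locally constant, $Q$ therefore factors through it. This
happens on a dense open set. For analytic data the factor can be chosen locally
analytic, by Cramer's rule.

(b) Conditions (S) and (P) are open in $x$, by compactness of projective varieties
and semicontinuity of fibre dimension. So $M$ is covered by countably many connected
complex charts $X$ as in Lemma~\ref{lem:conormal}. On such a chart $\N_A$ is a
coherent module over holomorphic differential operators, and its filtration is good.
We use two standard facts~\cite{kashiwara}. The characteristic variety
$\operatorname{Ch}\N_A=\operatorname{supp}\gr\N_A$ is a conic analytic set that
projects onto $\operatorname{supp}\N_A$. Its radical ideal is closed under Poisson
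brackets.

By (a), $\operatorname{supp}\N_A$ is a proper analytic subset of $X$. If it is not
empty, then near a smooth point it is a submanifold $Y$ of positive codimension.
Functions vanishing on $Y$ vanish on $\operatorname{Ch}\N_A$, so their Hamiltonian
flows preserve it. These flows translate by conormal covectors, and
$\operatorname{Ch}\N_A$ contains the zero section over $Y$. It therefore contains the
conormal bundle of $Y$. By Lemma~\ref{lem:minors}, $A\sigma_Q$ has rank less than
$s$ on that bundle. Lemma~\ref{lem:conormal} excludes this for almost every $A$.
Hence $\N_A=0$, and taking real parts gives a real factorization.

(c) Because $Q$ is strict, the order filtration on $\N_A$ is, up to a shift, that of
Lemma~\ref{lem:finite}, with the components of $Q$ as generators. So $\ann$ contains
the minors of $A\sigma_Q$ and their iterated Poisson brackets. We show that these
have no common zero over $x_0$.

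Restriction of $A(x_0)$ to $G(x_0,\xi)$ is onto $\operatorname{Hom}(G,\CC^{s+1})$.
By parametric transversality, for $A(x_0)$ outside a proper algebraic subset, the
section $[\xi]\mapsto A(x_0)|_G$ is transverse to the loci of fixed rank. Rank $s-j$
has codimension $j(j+1)$. As $n-1\le5$, only $j=0,1$ occur.

At a point with $j=1$, choose $s-1$ rows of $A$ that are independent on $G$, and
call the other two $a,a'$. Choose $s$ basis vectors of $F_1$ that $\sigma_Q$ maps
onto a basis of $G$. The minors on these columns that use the chosen rows and one of
$a,a'$ have the form
\[
 \mu=a\cdot w,\qquad\mu'=a'\cdot w .
\]
Here the cofactor vector $w(x,\xi)$ is independent of $a,a'$ and is nonzero at the
point. Locally $\mu=\mu'=0$ defines the rank $s-1$ locus, so transversality gives
$X:=\del_\xi\mu'\neq0$. With $H=\{\mu',\cdot\}$, we have at $x_0$
\begin{equation}\label{eq:triang}
 H^i\mu=\big(X^{b_1}\cdots X^{b_i}\,\del_{b_1}\cdots\del_{b_i}a\big)\cdot w
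  +(\text{terms linear in lower derivatives of }a).
\end{equation}
Fix all rows except $a$, and let $T$ be the set of complex unit covectors with
$w\ne0$ and $X\ne0$. By the triangular form~\eqref{eq:triang}, the map
$a\mapsto(H^i\mu)_{0\le i<2n}$ has real rank at least $2n>\dim T$. There are
finitely many choices of rows and columns. By Lemma~\ref{lem:avoid} and Fubini's
theorem, for almost every $A$ the elements of $\ann$ of degree $\le\delta=2nsq$ have
no common zero $\xi\ne0$ over $x_0$.

The compatibility operators of each order $\ge q$ form a subbundle. So a functional
on $\N_A/\mm\N_A$ is of the form $L\mapsto(Lh)(x_0)$ for an infinite jet $h$, with
$j^\infty_{x_0}(AQh)=0$. By Lemma~\ref{lem:jets} with $\ell=n\delta$, it vanishes on
$(\N_A)_{n\delta}$. Lemma~\ref{lem:finite} gives $\N_A=0$.
\end{proof}

Recall that $K$ is of \emph{regular finite type} if it is equivalent up to homotopy
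to a flat connection~\cite[Def.~7]{kh}. It then has a locally exact compatibility
complex $K,K_1,K_2,\dots$, equivalent up to homotopy to a twisted de~Rham
complex~\cite[Thm.~9]{kh}. Any complete $Q$ and $K_1$ factor through each other. So
$Qh=0$ implies that $h$ is locally in the image of $K$, and~\cite[Lem.~5]{kh}
continues $K,Q$ to a full compatibility complex. The next result shows that $s+1$
cannot be lowered.

\begin{prp}\label{prp:lower}
Let $n\ge3$ and let $K$ be of regular finite type, with a nonzero local solution.
If $Q$ is complete at some point, then $\rk F_2\ge s+1$.
\end{prp}

\begin{proof}
Take Taylor series of all coefficients at that point. Operators become matrices over
the Noetherian domain $\hat\D=\hat\Oo\langle\del_1,\dots,\del_n\rangle$, where
$\hat\Oo=\RR[[x]]$, and all homotopy identities remain valid. In a parallel frame,
the de~Rham complex becomes $\kappa\ge1$ copies of the Koszul resolution of
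$\hat\Oo$. Hence $K$ has cokernel $\hat\Oo^\kappa$, and its left kernel is generated
by the rows of $K_1$. Since $K_1$ factors through $Q$, the sequence
\[
 \hat\D^{\rk F_2}\to\hat\D^{\rk F_1}\to\hat\D^{\rk F_0}\to\hat\Oo^\kappa\to0
\]
is exact. The module $\hat\Oo$ has rank zero, so the kernel of the first map has
rank $\rk F_2-s\ge0$. If $\rk F_2=s$, this kernel is a torsion submodule of a free
module and vanishes. Then $\hat\Oo$ has projective dimension $\le2$. But the Koszul
resolution gives
$\operatorname{Ext}^n(\hat\Oo,\hat\D)=\hat\D/\sum\del_i\hat\D\ne0$.
\end{proof}

For wave equations a single combination suffices, globally and with smooth
coefficients.

\begin{prp}\label{prp:wave}
Let $P$ act on a bundle $V$ of rank $N$, with principal symbol
$g^{ab}\xi_a\xi_b\,\id$ for a metric $g$ of any signature. Let
$\F\subset\Gamma(V^*)$ be $k$-ample with $k$ large. For almost every $a\in\F$ there
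are operators $L_1,L_2$ with $\id=L_1a+L_2P$.
\end{prp}

\begin{proof}
We must show that $\N=(\D\otimes V^*)/(\D a+\D P)$ vanishes at every point. Put
$\psi_0=a$ and $\psi_{i+1}=\square\psi_i-\psi_iP$, with $\square$ the scalar wave
operator. These operators lie in $\D a+\D P$. The leading terms cancel at each step,
so $\psi_i$ has order $\le i$. Its symbol in degree $i$ is
\[
 2^i\xi^{b_1}\cdots\xi^{b_i}\del_{b_1}\cdots\del_{b_i}a
 +(\text{terms linear in lower derivatives of }a).
\]
Let $T$ consist of triples $(x,\xi,w)$, with $\xi$ a complex unit covector and $w$ a
complex unit vector of $V_x$. Put $k_1=3n+2N$. The map
$a\mapsto(\sigma_{\psi_i}w)_{i\le k_1}$ has real rank at least $k_1+1>\dim T$. So for
almost every $a$ the matrix with rows $\sigma_{\psi_i}$ has rank $N$ for all $x$ and
all complex $\xi\neq0$. Its $N\times N$ minors annihilate $\gr\N$, by Cramer's rule,
and have degree at most $\delta=Nk_1$.

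A functional on $\N/\mm\N$ is an infinite jet $u$ with $Pu=0$ and $au=0$. The
$k$-jets $u$ with $j^{k-2}(Pu)=0$ form a bundle of rank
$N\big[\binom{n+k}{n}-\binom{n+k-2}{n}\big]=O(k^{n-1})$. On its open subset where
$j^{n\delta}u\ne0$, the map $a\mapsto j^k(au)$ has rank at least
$\binom{n+k-n\delta}{n}$. By Lemma~\ref{lem:avoid}, for almost every $a$ each such
functional has $j^{n\delta}u=0$. Now apply Lemma~\ref{lem:finite}.
\end{proof}

\section{Killing equation}\label{sec:killing}

Let $K$ be the Killing operator of a metric $g$ of any signature, with $n\ge3$. Then
$s=n(n-1)/2$, and $\sigma_K(\xi)v=2\xi_{(a}v_{b)}$ is injective for all complex
$\xi\neq0$. We assume throughout that $K$ is of regular finite type, and call such a
metric \emph{regular}. Analytic metrics are regular, because their local Killing
algebras have constant dimension~\cite{nomizu},~\cite[App.~A]{kh}.

We first need a complete operator that satisfies (S). Let $\kk_x$ be the space of
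1-jets at $x$ of local Killing vectors, and put
\[
 E_j(x)=\{j^1_xv: j_x^{j+2}(Kv)=0\}\supset\kk_x .
\]
For a tensor $T$ and $\nu=j^1_xv$, write $\nu\cdot T=(\mathcal L_vT)(x)$. If $T$ is
built from the curvature, then $\mathcal L_vT$ is the linearization of $T$ applied
to $Kv$~\cite{sw}. So elements of $E_j$ annihilate $R,\nabla R,\dots,\nabla^jR$.

Let $\C_j$ be the space of $j$-th derivatives of flat linearized Riemann tensors of
homogeneous polynomial perturbations of degree $j+2$ on $T_xM$. By exactness of the
flat Calabi complex~\cite{calabi}, $\C_j$ is the quotient of these perturbations by
the flat pure gauge ones. Inserting a vector $X$ in a derivative slot gives
$\iota_X\colon\C_{j+1}\to\C_j$. Define
\[
 U_k=\{\nu\cdot\nabla^{k-2}R:\nu\in E_{k-3}\}\subset\C_{k-2},\qquad
 U_k^{(1)}=\{\theta\in\C_{k-1}:\iota_X\theta\in U_k\text{ for all }X\}.
\]

\begin{dfn}
An integer $q\ge2$ is \emph{admissible} if $E_{q-2}=\kk$ and $U_q^{(1)}=0$ at every
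point. We then let $\Pi_qh$ be the class of $j^qh$ modulo the $q$-jets of pure gauge
perturbations.
\end{dfn}

Every relatively compact domain has an admissible order. Indeed, the equivalence
with a flat connection shows that $v$ has the 1-jet of a Killing vector at $x$ when
$Kv$ vanishes there to a sufficiently high order, which is locally uniform. So
$E_j=\kk$ for some $j$, and then $U_{j+3}=0$.

The next proposition is an instance of the classical formal theory~\cite{gold,gg}.
We prove it in the form that we need.

\begin{prp}\label{prp:strict}
If $q$ is admissible, then $\Pi_q$ is strict and satisfies (S).
\end{prp}

\begin{proof}
Let $k\ge q$. The kernel of $j^{k+1}v\mapsto j^k(Kv)$ is identified, through 1-jets,
with $E_{k-2}=\kk$, and so has constant rank. Hence pure gauge $k$-jets form a
subbundle. Its annihilator $I_k$ is the bundle of invariants of order $\le k$, and
$I_q$ is spanned by the components of $\Pi_q$.

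Suppose $Kv$ has vanishing $(k-1)$-jet at $x$. The class of its leading term in
$\C_{k-2}$ is the linearization of $\nabla^{k-2}R$ on $Kv$, which is
$j^1v\cdot\nabla^{k-2}R$. All flat pure gauge leading terms occur in this way. By
duality, the symbols of $I_k$ at $x$ form the annihilator
$U_k^\perp\subset\C_{k-2}^*$.

Differentiation acts on symbols by the transposes of the maps $\iota_X$. So the
symbols of first derivatives of $I_k$ span the annihilator of $U_k^{(1)}$. We have
$U_k^{(1)}=0$, by hypothesis if $k=q$ and because $U_k=0$ if $k>q$. Thus every
section of $I_{k+1}$ agrees, modulo $I_k$, with a combination of first derivatives
of sections of $I_k$. Strictness follows by induction.

If $\sigma_{\Pi_q}(\xi)h=0$, the class of $\xi^q\otimes h$ lies in $U_q\otimes\CC$.
The class of $\xi^{q+1}\otimes h$ then lies in $U_q^{(1)}\otimes\CC=0$. So the
Kulkarni--Nomizu product $(\xi\otimes\xi)\odot h$ vanishes, which means that
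$h\in\im\sigma_K(\xi)$.
\end{proof}

\begin{lem}\label{lem:P}
For a compatibility operator $Q$ of order $q\ge2$ of the Killing operator, (S)
implies (P).
\end{lem}

\begin{proof}
Let $w\ne0$, and let $C$ be an irreducible component of positive dimension of
$\{[\xi]:w\in G(x,\xi)\}$. For $[\xi]\in C$, solve $\sigma_Q(\xi)h=w$. The solution
is unique modulo $\im\sigma_K$, so $\rho(\xi)=(\xi\otimes\xi)\odot h$ is well
defined and nonzero. It is regular on the punctured cone over $C$ and homogeneous of
degree $2-q$. As $C$ is projective, $q=2$ and $\rho$ is constant.

Now $\xi_{[a}\rho_{bc]de}=0$ for all $[\xi]\in C$. A nonzero 2-form has at most two
independent linear factors. So $C$ is a line $\langle\xi_1,\xi_2\rangle$, and $\rho$
is a multiple of $(\xi_1\wedge\xi_2)^{\otimes2}$. In particular the line determines
$w$ up to scale. Since $\rk G=s\ge3$, $G$ cannot be constant on a line.
\end{proof}

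\begin{thm}\label{thm:killing}
Let $g$ be regular, $n\ge3$ and $s=n(n-1)/2$. Let $A$ range over $\F^{s+1}$, with
$\F$ as in Theorem~\ref{thm:main}.
\begin{itemize}
\item[(a)] Let $Q$ be any complete compatibility operator. For almost every $A$,
$AQh=0$ holds if and only if $h$ is locally pure gauge, and $AQ$ is complete on a
dense open set.
\item[(b)] Let $q$ be admissible. If $g$ and $\F$ are analytic, then $A\Pi_q$ is
complete on all of $M$ for almost every $A$. If $g$ is smooth and $n\le6$, then
$A\Pi_q$ is complete near any prescribed point for almost every $A$.
\item[(c)] If $g$ has a nonzero local Killing vector, then no operator with at most
$s$ components is complete at any point.
\end{itemize}
\end{thm}

\begin{proof}
Part (a) is Theorem~\ref{thm:main}(a) combined with local exactness. Part (b)
follows from Theorem~\ref{thm:main}(b,c), Proposition~\ref{prp:strict} and
Lemma~\ref{lem:P}. Part (c) is Proposition~\ref{prp:lower}.
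\end{proof}

On shell, the invariants satisfy a wave equation, as was anticipated
in~\cite{aabkw}. This brings their number down to one.

\begin{thm}\label{thm:onshell}
Let $g$ be a smooth regular metric with $R_{ab}=\lambda g_{ab}$, and let $\E$ be the
linearization of $R_{ab}-\lambda g_{ab}$. Let $q$ be admissible. For almost every
$a$ in a $k$-ample space with $k$ large, every local gauge invariant has the form
\[
 L'\,(a\Pi_q)+L''\,\E .
\]
In particular, a solution of $\E h=0$ is locally pure gauge if and only if the
scalar $a\Pi_qh$ vanishes.
\end{thm}

\begin{proof}
The linearized Ricci formula reads $2\E=-P_0+KB$. Here
$(Bh)_b=\nabla^ah_{ab}-\frac12\nabla_bh^a{}_a$, and $P_0$ is $\square$ plus a term
of order zero. Since $\E K=0$, we get $\Pi_qP_0=-2\Pi_q\E$ and $\Pi_qP_0K=0$.

Define $\square$ on the target of $\Pi_q$ using any connection. Then
$\Pi_qP_0-\square\Pi_q$ is a compatibility operator of order $\le q+1$. By
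strictness it equals $B_1\Pi_q$ with $B_1$ of order $\le1$. So $P=\square+B_1$
satisfies $P\Pi_q=-2\Pi_q\E$. Proposition~\ref{prp:wave} now gives
$\Pi_q=L_1a\Pi_q-2L_2\Pi_q\E$, and $\Pi_q$ is complete.
\end{proof}

It remains to find the least order in examples. For lower bounds we use the
following test. Let $g_\epsilon$ be a family with $g_0=g$. Suppose its curvature
tensor at each point is linearly isometric to that of $g$ at a nearby point,
smoothly in $\epsilon$. The curvature determines the 2-jet of a metric in normal
coordinates, so $h=\del_\epsilon g_\epsilon|_0$ has a pure gauge 2-jet at every
point. Hence all invariants of order $\le2$ vanish on $h$. Suppose also that some
scalar built from the curvature and its derivatives vanishes identically for $g$,
but has nonzero $\epsilon$-derivative. Its linearization is an invariant that does
not vanish on $h$. Then no operator of order $\le2$ is complete.

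\subsection{Constant curvature spacetimes}

Here $E_{-1}=\kk$, so $q=2$ is admissible. This order is least, since every 1-jet is
pure gauge.

In flat space one can write down an optimal set, by a device familiar from the Weyl
algebra. Let $\dot R$ be the linearized Riemann tensor, let $t=x^0$, and let
$a,b,c,d\ne0$. List the independent components $\dot R_{0abc}$ and $\dot R_{abcd}$
as $u_0,\dots,u_p$. Then
\[
 \dot R_{0a0b}\quad(a\le b),\qquad\qquad \Phi=\sum_{i=0}^pt^{2i}u_i
\]
form a complete set of $s+1$ invariants. To see this, work modulo derivatives of the
$\dot R_{0a0b}$. The Bianchi identity gives $\del_t\dot R_{0abc}\equiv0$, and then
$\del_t^2u_i\equiv0$ for all $i$. So $\del_t^{2p+1}\Phi$ is a nonzero multiple of
$\del_tu_p$, and $\del_t^{2p}\Phi$ then yields $u_p$. Subtract $t^{2p}u_p$ and
repeat. For $n=3$, this replaces the six Saint-Venant conditions by four, and three
never generate them all.

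\subsection{FLRW spacetimes}

Let $g=-dt^2+f(t)^2g^F$, where $g^F$ has constant curvature $\alpha$. As
in~\cite[Sec.~3.2]{kh}, assume that $f'\ne0$ and that the scalar curvature satisfies
$\mathcal R'\ne0$. The curvature is $R=g\odot S$, with
\[
 S=\beta_0\,g+\beta_1\,dt^2,\qquad 2\beta_0=(f'^2+\alpha)/f^2,\qquad
 \beta_0'=-(f'/f)\,\beta_1 .
\]
An element of $E_0$ annihilates $\mathcal R$, so its vector part is spatial. Modulo
$\kk$ it is a boost. No nonzero boost preserves $d\mathcal R$, so $E_1=\kk$.

Where $\beta_1\ne0$, no nonzero boost preserves $R$, and $U_3=0$. Where $\beta_1=0$,
we have $\nabla S=\beta_1'\,dt^3$. An element of $U_3^{(1)}$ is then $g\odot\theta$,
where $\theta$ is a quartic form whose first derivatives all lie in the span of the
$t^2x^i$. The spatial derivatives force $\theta=t^2\theta_2(x)+ct^4$, and the time
derivative forces $\theta=0$. So $q=3$ is admissible.

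For the lower bound, regard $\beta_0$ as a function of $f$. This function determines
the curvature at each value of $f$. Keep it fixed and vary $\alpha$, solving
$f'^2=2f^2\beta_0(f)-\alpha$. Then
$|d\mathcal R|^2=-(d\mathcal R/df)^2(2f^2\beta_0-\alpha)$ changes as a function of
$\mathcal R$, so our test excludes order two.

\subsection{Schwarzschild--Tangherlini spacetimes}

Let $n\ge4$ and $g=-f\,dt^2+dr^2/f+r^2\Omega$, where $\Omega$ has constant curvature
$\alpha$ and
\[
 f=\alpha-\frac{2\MM}{r^{n-3}}-\frac{2\Lambda r^2}{(n-1)(n-2)},\qquad \MM\ne0 .
\]
We work where $f\ne0$. Put $\varphi=\MM/r^{n-1}$. By~\cite[Sec.~3.3]{kh}, the Weyl
tensor $W$ acts on bivectors with eigenvalues $2(n-2)(n-3)\varphi$ on the
$(t,r)$-plane, $4\varphi$ on the fibre, and $-2(n-3)\varphi$ on mixed bivectors. Its
stabilizer is therefore $\mathfrak{so}(1,1)\oplus\mathfrak{so}(n-2)$.

An element of $E_0$ annihilates $|W|^2$, and hence $r$. Modulo $\kk$ it is thus a
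multiple of the boost $b$ of the $(t,r)$-plane. Since $b\cdot dr$ is a nonzero
multiple of $dt$, we get $E_1=\kk$. Also, $U_3$ lies in the span of
$u=b\cdot\nabla W$.

Suppose $0\ne\xi\otimes u\in U_3^{(1)}$. Symmetry in the two derivative indices gives
$u=\xi\otimes W'$, with $W'$ trace-free. The Bianchi identity
$\xi_{[a}W'_{bc]de}=0$ then forces $\xi$ to be null. But contracting $u$ with $W$
gives $\frac12\,b\cdot d|W|^2$, a nonzero multiple of $dt$. So $\xi$ is proportional
to $dt$, which is not null. Hence $U_3^{(1)}=0$, and $q=3$ is admissible.

Varying $\alpha$ at fixed $\MM,\Lambda$ leaves the curvature at each $r$ unchanged.
It changes $|d\varphi|^2=(n-1)^2\varphi^2f/r^2$ as a function of $\varphi$. So order
two is excluded.

\subsection{Kerr spacetime}

Let the parameters $\MM,\sa$ be nonzero, and work away from the axis and the
horizons. The differential of $\Psi_2=-\MM(r-i\sa\cos\vartheta)^{-3}$ has real rank
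two, and the Killing vectors span its kernel. Modulo $\kk$, an element of $E_0$ is
therefore a boost and spin of the principal dyad $(o,\iota)$. After
complexification, such an element $\nu$ acts on $o,\iota$ with weights $\pm\lambda$,
and on the primed dyad with weights $\pm\lambda'$.

The derivative of the Weyl spinor is symmetric in its five unprimed indices. It has
the form~\cite{cdv}
\[
 \nabla\Psi=o^2\iota^3\otimes\chi_1+o^3\iota^2\otimes\chi_2 .
\]
The components of the primed spinors $\chi_1,\chi_2$ are nonzero multiples of
$\Psi_2$ times the spin coefficients $\rho,\tau,\pi,\mu$. None of these vanishes on
our domain. On the two components of $\chi_1$, $\nu$ has weights
$-\lambda\pm\lambda'$, and on those of $\chi_2$ it has weights $\lambda\pm\lambda'$.
So if either of the two terms of $\nu\cdot\nabla\Psi$ vanishes, then $\nu=0$. In
particular $E_1=\kk$.

Let $\theta\in U_3^{(1)}$. It is trace-free, so by the Bianchi identity its unprimed
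Weyl part is a sextic form in $(o,\iota)$, tensored with primed spinors. Both partial
derivatives of this sextic lie in the span of $o^2\iota^3$ and $o^3\iota^2$. It is
therefore a multiple of $o^3\iota^3$. For each vector $X$ of the principal null
tetrad, $\iota_X\theta=\nu_X\cdot\nabla R$ then has only one of the two terms above.
Hence $\nu_X=0$ and $\theta=0$, and $q=3$ is admissible.

For the lower bound we vary $\MM$, following~\cite{ab}. The curvature is determined
by $\Psi_2$, which is a submersion onto an open subset of $\CC$. With
$\zeta=(-\Psi_2)^{-1/3}$ and signature $(-{+}{+}{+})$, one has
$g^{ab}\del_a\zeta\,\del_b\zeta+2\operatorname{Re}\zeta^{-1}=\MM^{-2/3}$. This
changes with $\MM$, so order two is excluded.

Combining the four subsections with Theorem~\ref{thm:killing} gives the following.

\begin{thm}
On the spacetimes and domains above, with $f$ analytic in the FLRW case, there is a
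complete set of $n(n-1)/2+1$ local gauge invariants. It has order two in constant
curvature and order three in the other cases. No complete set has fewer members, and
none has lower order. For a smooth FLRW scale factor and $n\le6$, the same holds near
each point.
\end{thm}

The table compares the sizes of complete sets.
\begin{center}
\begin{tabular}{lcccc}
\toprule
 & $n=4$ & $n=5$ & $n=6$ & least order\\ \midrule
Constant curvature \cite{calabi} & 20 & 50 & 105 & 2\\
FLRW \cite{kh} & 13 & 31 & 66 & 3\\
Schwarzschild--Tangherlini \cite{kh} & 18 & 35 & 64 & 3\\
Kerr \cite{ab,aabkw} & 18 & -- & -- & 3\\ \midrule
This work (optimal) & 7 & 11 & 16 & \\
\bottomrule
\end{tabular}
\end{center}
In the Einstein cases, Theorem~\ref{thm:onshell} gives a single scalar of the same
order that is complete on shell.

\section{Discussion}\label{sec:disc}

The numbers 13, 18 and 20 in the literature reflect the choice of geometrically
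natural generators. Among regular backgrounds with a Killing vector, the least
possible number depends only on the dimension, in the cases covered by
Theorem~\ref{thm:killing}(b). In the examples it is compatible with the least
possible order.

The reduction has a cost. Outside flat space we give no closed formula for $A$,
although in a chart almost every polynomial matrix of a fixed large degree will do.
The operator that recovers $\Pi_q$ from $A\Pi_q$ may have high order. Also, $A$ need
not respect the isometries. Some loss of symmetry is unavoidable: with constant
coefficients, the 20 Riemann components on Minkowski space are minimal generators of
a graded module. We do not know whether the seven invariants on Kerr can be chosen
stationary and axisymmetric.

Three further questions remain. First, for smooth metrics, completeness at every
point is proved only locally and for $n\le6$. The restriction enters through the
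points where $A\sigma_Q$ drops rank by two. Second, if the least order of a complete
operator is not admissible, we attain both optima together only on a dense open set.
Third, without Killing vectors the rank count in Proposition~\ref{prp:lower} gives
only the lower bound $n(n-1)/2$, one less than our upper bound.

\end{document}
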